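\documentclass[11pt]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\title{Pak-Stanley labels, one coordinate at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Hopkins and Perkinson~\cite{bigraphical} identifying the Pak-Stanley labels of a bigraphical arrangement with graphical parking functions. To reach a prescribed label, we repeatedly increase any one coordinate whose entry in the label is too small. If this went on forever, the coordinates increased infinitely often would violate the parking condition.
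\end{abstract}

\maketitle

Fix a simple graph $G$, possibly disconnected, on the vertex set $V=\{v_1,\ldots,v_n\}$, and write $i\sim j$ when $v_i$ and $v_j$ are adjacent. Joining a new vertex $v_0$ to every vertex of $G$ gives a graph $G_\bullet$. This note concerns the following hyperplane arrangements, introduced in~\cite{bigraphical}.

\begin{definition}
A \emph{parameter list} $A$ consists of a real number $a_{ij}$ for each ordered pair with $i\sim j$, subject to the condition that the \emph{central region}
\[ \{x\in\R^n\colon x_i-x_j<a_{ij}\text{ whenever }i\sim j\} \]
is nonempty. The hyperplanes $x_i-x_j=a_{ij}$ form the \emph{bigraphical arrangement} $\Sigma_G(A)$, and the components of their complement are its \emph{regions}.
\end{definition}

When $a_{ij}$ is $1$ for $i<j$ and $0$ for $i>j$, this is the \emph{$G$-Shi arrangement}, which for the complete graph is the arrangement of Shi~\cite{shi}. Pak and Stanley~\cite{pak-stanley} labeled the regions of the latter bijectively by parking functions. Duval, Klivans, and Martin~\cite{duval} conjectured that the same rule, applied to the $G$-Shi arrangement, produces exactly the parking functions of $G_\bullet$. Hopkins and Perkinson proved the analogous statement when all $a_{ij}=1$ in~\cite{semiorder}, and then for every parameter list in~\cite{bigraphical}. This last theorem is our Corollary~\ref{cor:main}.

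We know of three earlier proofs. The original one encodes regions as partial orientations by means of Farkas' lemma, and then splices cycles together to find an edge that may be oriented next. Mazin~\cite{mazin} gave a much simpler proof, valid for directed multigraphs. He walks outward from the central region and finds each new wall by moving all the unfinished coordinates together along a ray. Three conditions maintained during the walk ensure that a wall of the right kind is met. Bernardi and Goregaokar~\cite{bernardi} reduce to integer parameters, encode regions by words, and write down a suitable word with the help of a queue.

In all three proofs no entry of the label ever decreases, and the work lies in selecting each step so that this is possible. We make no selection. We move one unfinished coordinate, it does not matter which, and we allow the move to spoil entries that were already correct. Nothing needs to be known about which hyperplanes have been crossed. Instead, the definition of a parking function is read as saying that no set of coordinates can run off to infinity.

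The idea of increasing unfinished coordinates is Mazin's. Drawing coordinates and their translates on one line is a standard device; see~\cite{athanasiadis,bernardi}. Proving termination by examining the vertices that move infinitely often is borrowed from chip-firing~\cite{bjorner}. No result from these papers is needed in the proof.

\medskip

\noindent{\bf Convention.} As in~\cite{bigraphical}, we move the origin to a point $p$ of the central region. This replaces $a_{ij}$ by $a_{ij}-p_i+p_j$ and does not affect the labels. Hence we assume that \emph{every $a_{ij}$ is positive}.

\medskip

In \S\ref{sec:marks}, we describe the basic move. In \S\ref{sec:parking}, we use it to prove Corollary~\ref{cor:main}. In \S\ref{sec:integer}, which the proof does not depend on, we show that for integer parameters the move can be replaced by adding $n+1$ to an integer.

\section{\texorpdfstring{Marks and the regions of $\Sigma_G(A)$}{Marks and the regions of the arrangement}}\label{sec:marks}

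We picture a point $x\in\R^n$ as placing each vertex $v_i$ at position $x_i$ on the real line.

\begin{definition}
The \emph{marks} of $v_i$ are the numbers $x_j+a_{ij}$, one \emph{from} each neighbor~$v_j$. We count the marks lying behind $v_i$ by
\[ \lambda_i(x):=|\{j\colon i\sim j\text{ and }x_j+a_{ij}<x_i\}|, \]
and put $\lambda(x):=(\lambda_1(x),\ldots,\lambda_n(x))$. The point $x$ is \emph{tie-free} if, for every $i$, the number $x_i$ and the marks of $v_i$ are all distinct.
\end{definition}

A tie-free point lies in a region of $\Sigma_G(A)$. Each of the finitely many possible ties is an equation fixing the difference of two coordinates, so every region contains tie-free points.

\begin{definition}
To \emph{push} $v_i$ is to increase $x_i$, keeping the other coordinates fixed, so that $v_i$ passes exactly one of its marks and the new point is tie-free.
\end{definition}

\begin{lemma}\label{lem:push}
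If $x$ is tie-free and $\lambda_i(x)<\deg_G(v_i)$, then $v_i$ can be pushed. The push raises $\lambda_i$ by one and raises no other entry of $\lambda$.
\end{lemma}

\emph{Proof}: The marks of $v_i$ are distinct, do not depend on $x_i$, and are not all behind $v_i$. So an open interval of new values for $x_i$ passes exactly one mark, and only finitely many of these values create a tie. Every other vertex stands still, and its marks can only move forward. $\square$

\section{\texorpdfstring{Parking functions and the labels of $\Sigma_G(A)$}{Parking functions and the labels of the arrangement}}\label{sec:parking}

\noindent{\bf Notation.} For $v_i\in W\subseteq V$, let $e_W(v_i)$ be the number of neighbors of $v_i$ in $V\setminus W$. Vectors are compared entry by entry.

\begin{definition}
A vector $c\in\Z^n$ is a \emph{parking function} of $G_\bullet$ with respect to $v_0$ if every nonempty $W\subseteq V$ contains a vertex $v_i$ with $0\leq c_i\leq e_W(v_i)$.
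\end{definition}

This agrees with the definition in~\cite{bigraphical,postnikov}, since exactly $e_W(v_i)+1$ edges of $G_\bullet$ join $v_i$ to vertices outside $W$. Taking $W=\{v_i\}$ shows that $0\leq c_i\leq\deg_G(v_i)$. We begin with the easy inclusion, a form of the acyclicity observation in~\cite{bigraphical,mazin}.

\begin{prop}\label{prop:easy}
For every $x\in\R^n$, the vector $\lambda(x)$ is a parking function.
\end{prop}

\emph{Proof}: Given a nonempty $W\subseteq V$, take $v_i\in W$ with $x_i$ least. Its marks from vertices in $W$ lie ahead of it, so $\lambda_i(x)\leq e_W(v_i)$. $\square$

\begin{thm}\label{thm:push}
Let $c$ be a parking function. Start at a tie-free point of the central region, and as long as some vertex $v_i$ has $\lambda_i(x)<c_i$, push any such vertex. After finitely many pushes, $\lambda(x)=c$.
\end{thm}

\emph{Proof}: Initially $\lambda(x)=0$. By Lemma~\ref{lem:push}, the pushes are possible and preserve the inequality $\lambda(x)\leq c$. So it is enough to show that the process stops.

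Suppose it does not, and let $W\neq\emptyset$ be the set of vertices pushed infinitely often. Each $x_k$ is nondecreasing, so it has a limit $\ell_k\in\R\cup\{\infty\}$. Take $v_i\in W$ with $\ell_i$ least. For some neighbor $v_j$, the vertex $v_i$ passes the mark $x_j+a_{ij}$ infinitely often. A stationary mark can be passed only once, so $v_j\in W$, and
\[ \ell_i\geq\ell_j+a_{ij}\geq\ell_i+a_{ij}. \]
Since $a_{ij}>0$, this forces $\ell_i=\infty$.

Thus all vertices in $W$ tend to infinity, while the others come to rest. Each $v_k\in W$ is therefore eventually ahead of all $e_W(v_k)$ of its marks from $V\setminus W$. It is still pushed after that, so $c_k>e_W(v_k)$. As this holds for every $v_k\in W$, the vector $c$ is not a parking function, a contradiction. $\square$

\medskip

It remains to recognize $\lambda$ as the labeling of Pak and Stanley.

\begin{definition}
The \emph{Pak-Stanley labeling} assigns $0\in\Z^n$ to the central region and spreads outward, one wall at a time, to all other regions. A step across a wall from the side $x_i-x_j<a_{ij}$ to the side $x_i-x_j>a_{ij}$ adds $1$ to the $i$th entry of the label.
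\end{definition}

\begin{cor}[Hopkins and Perkinson]\label{cor:main}
For every graph $G$ and parameter list $A$, a vector is the Pak-Stanley label of a region of $\Sigma_G(A)$ if and only if it is a parking function of $G_\bullet$ with respect to $v_0$.
\end{cor}

\emph{Proof}: The function $\lambda$ is constant on regions, vanishes on the central region, and changes across a wall just as the label does. So the region containing $x$ has label $\lambda(x)$. Now apply Proposition~\ref{prop:easy} and Theorem~\ref{thm:push}. $\square$

\medskip

This includes the $G$-Shi conjecture of~\cite{duval}, as well as the conjecture of~\cite{semiorder} that the set of labels does not depend on $A$.

\begin{example}\label{ex:triangle}
Let $G=K_3$, with all $a_{ij}=1$, and let $c=(0,1,2)$. Here is one run of the process:
\[
\begin{array}{c|c|c}
\text{vertex pushed} & x & \lambda(x)\\ \hline
 & (0,\ 0.1,\ 0.2) & (0,0,0)\\
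v_3 & (0,\ 0.1,\ 1.05) & (0,0,1)\\
v_3 & (0,\ 0.1,\ 1.5) & (0,0,2)\\
v_2 & (0,\ 1.2,\ 1.5) & (0,1,1)\\
v_3 & (0,\ 1.2,\ 2.5) & (0,1,2)
\end{array}
\]
The third push spoils the entry of $v_3$, and the fourth repairs it. If we aim instead for $(0,2,2)$, then $v_2$ and $v_3$ overtake each other forever, and $W=\{v_2,v_3\}$ shows that this vector is not a parking function. $\square$
\end{example}

\begin{remark}
The same proof gives Mazin's generalization~\cite{mazin} to any finite set of hyperplanes $x_i-x_j=a$ with $i\neq j$ and $a>0$. Let each such hyperplane give $v_i$ a mark $x_j+a$ from $v_j$. Read $\deg_G(v_i)$ as the number of marks of $v_i$, and $e_W(v_i)$ as the number of those that come from $V\setminus W$. Two marks of $v_i$ from the same vertex are never equal, and nothing else changes.
\end{remark}

\section{Integer parameter lists}\label{sec:integer}

Suppose now that the $a_{ij}$ are positive integers. The $G$-Shi arrangement can be put in this form: moving the origin to the point with $p_i=-i/n$ and dilating by $n$ turns $a_{ij}$ into the least positive residue of $i-j$ modulo $n$. For such parameters we can dispense with both the avoidance of ties and the comparison of limits.

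\medskip

\noindent{\bf Notation.} Put $b:=n+1$, and let $Y$ be the set of $y\in\Z_{>0}^n$ with $y_i\equiv i\pmod b$ for all $i$. For $y\in Y$, let $\mu(y):=\lambda(\log_b y_1,\ldots,\log_b y_n)$, so that
\[ \mu_i(y)=|\{j\colon i\sim j\text{ and }b^{a_{ij}}y_j<y_i\}|. \]

\begin{prop}\label{prop:integer}
Let $c$ be a parking function. Start at $y=(1,2,\ldots,n)$, and as long as $\mu_i(y)<c_i$ for some $i$, add $b$ to one such $y_i$. The process stops, and then $(\log_b y_1,\ldots,\log_b y_n)$ lies in a region labeled $c$.
\end{prop}

\emph{Proof}: In base $b$, the last nonzero digit of $b^{a_{ij}}y_j$ is $j$. So for fixed $i$ these numbers are distinct multiples of $b$, while $y_i$ is not a multiple of $b$. Hence the point always lies in a region, and adding $b$ to $y_i$ raises $\mu_i$ by at most one. It raises no other entry, and initially $\mu(y)=0$, so $\mu(y)\leq c$ throughout. The coordinates increased infinitely often tend to infinity, so there are none, by the last paragraph of the proof of Theorem~\ref{thm:push}. $\square$

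\begin{remark}
The final $y$ does not depend on the order of the additions, for it is the least $z\in Y$ with $\mu(z)\geq c$. Indeed, for any such $z$ we have $y\leq z$ at the start. If $y\leq z$ and $y_i=z_i$, then $\mu_i(y)\geq\mu_i(z)\geq c_i$, so $y_i$ is not increased. Thus $y\leq z$ throughout. This is the argument behind the least action principle for sandpiles~\cite{fey}. For $c=(0,1,2)$ in Example~\ref{ex:triangle}, the final vector is $(1,6,27)$.
\end{remark}

The freedom to move in any order has a price. The walks in~\cite{bigraphical,mazin} take exactly $c_1+\cdots+c_n$ steps, whereas Example~\ref{ex:triangle} shows that the process of Theorem~\ref{thm:push} may take more. We have not determined how many pushes the worst order can require.

\end{document}
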